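# Info-Clustering by Splitting and Merging: A Short Proof of the Link to the Principal Sequence of Partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Al-Bashabsheh, Zhou, Kaced and Liu showed that the clusters defined by a threshold on the multivariate mutual information are the non-singleton blocks of the principal sequence of partitions of the entropy function. They also determined the critical values and all the optimal partitions at each of them. We prove these results in full from one elementary lemma, applied at two thresholds. The earlier proof is built on the Dilworth truncation lattice, the fundamental partition and the laminarity of the clusters. None of these is needed here, and each is recovered as a consequence.

## I. Introduction

A clustering problem can be posed locally, by saying when a group of objects is similar enough to stay together. It can also be posed globally, by assigning a cost to every partition of the objects. The first form explains what a cluster means, while the second is often the one that can be solved efficiently.

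In *info-clustering* [1], the two forms agree. The objects are random variables, and a cluster is a maximal group whose *multivariate mutual information* (MMI) [2] exceeds a threshold $\gamma$. The cost of a partition is the total entropy of its blocks, less $\gamma$ per block. As $\gamma$ varies, the cheapest partitions trace out Narayanan's *principal sequence of partitions* (PSP) [3]. The main result of [1], namely Theorem 3.3 with Corollary 3.1 in the arXiv numbering, identifies the clusters with the non-singleton blocks of the PSP and describes each step of the sequence.

> The idea of this paper is that *an optimal partition gains nothing by splitting a block or by merging several blocks*. The first fact bounds the MMI of its blocks from below, and the second bounds the MMI of the sets it separates from above. If the partition is optimal at two different thresholds, these bounds leave a gap, and the gap forces its non-singleton blocks to be the clusters.

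### A. Motivation

The theorem is what makes info-clustering computable, since the PSP can be found by submodular function minimization [3], [5]. The later algorithms in [7], [8] also rely on it.

Its proof in [1], however, passes through several other results:

1. The optimal partitions at a fixed threshold form a lattice [3, Theorem 3.5], and the extreme elements of these lattices form a chain [3, Theorem 3.7].
2. The MMI has a unique finest optimal partition, whose non-singleton blocks are the first clusters [2, Theorems 5.2 and 5.3].
3. The MMI satisfies an inequality for unions of overlapping sets. This gives laminarity, and then a recursion for the clusters [1, Theorems 2.3 and 2.4].
4. The PSP satisfies a recursion [1, Theorem 3.3], which is finally matched with the recursion for the clusters.

The first two items are imported from other papers. It is natural to ask for an argument that goes directly from submodularity to the conclusion.

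### B. Contributions

We give such an argument. Its ingredients have clear precedents, which we describe first.

The one inequality we draw from submodularity, step (b) of (3.1), is the uncrossing inequality behind Narayanan's theory [3], [4]. For entropy, it is the data processing inequality for the total correlation. The fact that an optimal partition keeps a set of larger MMI together is contained, for the first critical value, in [2, Theorem 5.3].

The closest statement to our Lemma 3.1 is [6, Theorem 3.1], which characterizes the non-singleton blocks of all optimal partitions. It includes the assertion of the lemma, but it is presented there as an extension of the theorem of [1], after that theorem and Narayanan's lattice have been quoted. Recent work on the PSP [9], [10] and on the corresponding hierarchy for graphs [11] likewise quotes the existence of the sequence from Narayanan.

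Our contribution is to prove the lemma first, for an *arbitrary* optimal partition, and to use it at two thresholds. Doing so removes the need to know in advance that a finest optimal partition exists.

> In summary:
>
> 1. The existence of the PSP and its identification with the clusters each take a few lines, in place of the four stages above. There is no induction over the hierarchy and no matching of recursions.
> 2. The remaining assertions of [1, Theorem 3.3] are read off from the cost of splitting a block.
> 3. The only outside fact used is the submodularity of entropy.

**Organization:** The problem is formulated in §II and solved in §III. The full proof consists of Lemma 3.1, Proposition 3.1 and Theorems 3.1 and 3.2, the last of which is proved in Appendix A. Appendix B recovers two results that the earlier proof required and ours does not.

**Notations:** $V$ is a finite set with $|V|>1$, and all subsets are non-empty. $\Pi(B)$ is the set of partitions of $B$, and $\Pi'(B):=\Pi(B)\setminus\{\{B\}\}$. We write $\mathcal P\preceq\mathcal P'$, and call $\mathcal P$ finer, if each block of $\mathcal P$ lies in a block of $\mathcal P'$. The inclusion-wise maximal members of a family $\mathcal F$ are denoted by $\operatorname{maximal}\mathcal F$.

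## II. Hierarchical Clustering Formulation

Let $\mathsf Z_V=(\mathsf Z_v\mid v\in V)$ be a random vector with finite entropies $h(B):=H(\mathsf Z_B)$. Entropy is submodular [12], so
$$
h(A)+h(B)\ge h(A\cap B)+h(A\cup B)\qquad\text{whenever }A\cap B\ne\emptyset. \tag{2.1}
$$
Everything below holds for any real-valued $h$ satisfying (2.1). In particular, it covers the log-determinants and cut functions in the model reductions of [1, §IV].

### A. Threshold constraint

Write $h[\mathcal P]:=\sum_{C\in\mathcal P}h(C)$. The MMI of $\mathsf Z_B$ is
$$
I(B):=\min_{\mathcal Q\in\Pi'(B)}I_{\mathcal Q}(B),\qquad\text{where}\quad I_{\mathcal Q}(B):=\frac{h[\mathcal Q]-h(B)}{|\mathcal Q|-1}. \tag{2.2}
$$
For a singleton, the minimum is over the empty set and $I(B)=+\infty$. Let $\Pi^*(B)$ be the set of minimizers in (2.2). A member of $\Pi^*(B)$ that refines all the others is called the *fundamental partition* $\mathcal P^*(B)$. We do not assume that it exists.

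**Definition 2.1 (Clusters [1]).** The set of clusters at threshold $\gamma\in\mathbb R$ is
$$
\mathcal C_\gamma:=\operatorname{maximal}\{B\subseteq V\mid |B|>1,\ I(B)>\gamma\}. \tag{2.3}
$$
The *critical values for clustering* are the thresholds at which the left and right limits of $\mathcal C_\gamma$ differ.

### B. Dilworth truncation

The *cost* of a partition, and the Dilworth truncation at $V$, are
$$
h_\gamma[\mathcal P]:=h[\mathcal P]-\gamma|\mathcal P|,\qquad \hat h_\gamma(V):=\min_{\mathcal P\in\Pi(V)}h_\gamma[\mathcal P].
$$
A partition attaining the minimum is called *$\gamma$-optimal*. By (2.2), splitting a block $C$ according to $\mathcal Q\in\Pi'(C)$ changes the cost by
$$
h_\gamma[\mathcal Q]-h_\gamma[\{C\}]=(|\mathcal Q|-1)\bigl(I_{\mathcal Q}(C)-\gamma\bigr). \tag{2.4}
$$

As a function of $\gamma$, $\hat h_\gamma(V)$ is the minimum of finitely many lines with slopes $-|\mathcal P|$, so it is concave and piecewise linear. Let $\gamma_1<\dots<\gamma_N$ be its turning points, and put $\gamma_0:=-\infty$ and $\gamma_{N+1}:=+\infty$.

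For $0\le i\le N$, choose *any* partition $\mathcal P_i$ whose line contains the segment between $\gamma_i$ and $\gamma_{i+1}$. Thus
$$
\mathcal P_i\text{ is $\gamma$-optimal for every real }\gamma\in[\gamma_i,\gamma_{i+1}]. \tag{2.5}
$$
Comparing slopes gives $|\mathcal P_0|<\dots<|\mathcal P_N|$, with $\mathcal P_0=\{V\}$ and $\mathcal P_N$ the partition into singletons. For $1\le i\le N$, let $\Pi_i$ be the set of $\gamma_i$-optimal partitions. It contains both $\mathcal P_{i-1}$ and $\mathcal P_i$. Submodularity has not been used so far.

**Example 2.1.** With independent uniform bits $\mathsf X_a,\mathsf X_b,\mathsf X_c,\mathsf X_d$, let
$$
\mathsf Z_1=(\mathsf X_a,\mathsf X_c,\mathsf X_d),\qquad \mathsf Z_2=(\mathsf X_b,\mathsf X_c,\mathsf X_d),\qquad \mathsf Z_3=\mathsf X_a\oplus\mathsf X_b .
$$
Then $\hat h_\gamma(V)=\min\{4-\gamma,\ 5-2\gamma,\ 7-3\gamma\}$, and $\mathcal P_1=\{\{1,2\},\{3\}\}$ is optimal on $[\gamma_1,\gamma_2]=[1,2]$. Its block $\{1,2\}$ has MMI $2$, the right end of this interval. The sets it separates, $\{1,3\}$, $\{2,3\}$ and $V$, have MMI $0$, $0$ and $1$, which are at most the left end. Hence $\{1,2\}$ is the only cluster for $1\le\gamma<2$.

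## III. Clustering by the MMI

We now show that the two ends of a segment always play the roles seen in Example 2.1.

### A. Splitting and merging

**Lemma 3.1.** *Let $\mathcal P$ be $\gamma$-optimal. Then:*

*(i) every block $C\in\mathcal P$ has $I(C)\ge\gamma$;*

*(ii) every $B\subseteq V$ with $I(B)>\gamma$ lies in a block of $\mathcal P$.*

*Proof.* Splitting a block cannot lower the cost, so (i) follows from (2.4).

For (ii), suppose that $B$ meets exactly the blocks $C_1,\dots,C_k$, where $k\ge2$, and let $U$ be their union. Then
$$
(k-1)\,I(B)\overset{\text{(a)}}{\le}\sum_{j=1}^k h(B\cap C_j)-h(B)\overset{\text{(b)}}{\le}\sum_{j=1}^k h(C_j)-h(U)\overset{\text{(c)}}{\le}(k-1)\,\gamma, \tag{3.1}
$$
and so $I(B)\le\gamma$. Here, (a) is (2.2) for the partition of $B$ into the sets $B\cap C_j$, and (c) holds because merging $C_1,\dots,C_k$ into $U$ cannot lower the cost.

To obtain (b), put $B_0:=B$ and $B_j:=B_{j-1}\cup C_j$, so that $B_k=U$. Since $B_{j-1}\cap C_j=B\cap C_j\neq\emptyset$, (2.1) gives
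$$
h(B\cap C_j)\le h(C_j)+h(B_{j-1})-h(B_j).
$$
Summing over $j$ gives (b). ∎

### B. Principal sequence of partitions

The PSP is the sequence of coarsest and finest members of the sets $\Pi_i$. The following proposition, due to Narayanan [3], says that these members exist and are the partitions chosen in (2.5).

**Proposition 3.1 (PSP).** *For $1\le i\le N$, every $\mathcal P\in\Pi_i$ satisfies $\mathcal P_i\preceq\mathcal P\preceq\mathcal P_{i-1}$. Hence $\mathcal P_{i-1}=\max\Pi_i$ and $\mathcal P_i=\min\Pi_i$, and $\mathcal P_0\succ\dots\succ\mathcal P_N$ is the PSP of $h$.*

*Proof.* Let $\mathcal Q$ be $\gamma$-optimal and $\mathcal Q'$ be $\gamma'$-optimal, with $\gamma<\gamma'$. Each block of $\mathcal Q'$ has MMI at least $\gamma'>\gamma$ by Lemma 3.1(i), so it lies in a block of $\mathcal Q$ by Lemma 3.1(ii). Thus $\mathcal Q'\preceq\mathcal Q$.

The claim follows because, by (2.5), $\mathcal P_{i-1}$ is optimal at a threshold below $\gamma_i$, and $\mathcal P_i$ at a threshold above it. ∎

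The same comparison of two thresholds gives the clusters. This is [1, Corollary 3.1], stated for all thresholds.

**Theorem 3.1 (Clusters).** *For $0\le i\le N$ and every real $\gamma\in[\gamma_i,\gamma_{i+1})$,*
$$
\mathcal C_\gamma=\mathcal P_i\setminus\{\{v\}\mid v\in V\}. \tag{3.2}
$$
*In particular, the critical values for clustering are exactly $\gamma_1,\dots,\gamma_N$.*

*Proof.* By (2.5), $\mathcal P_i$ is optimal both at $\gamma$ and at some $\gamma'>\gamma$. By Lemma 3.1(i) at $\gamma'$, each of its blocks has MMI above $\gamma$. By Lemma 3.1(ii) at $\gamma$, each set with MMI above $\gamma$ lies in one of its blocks. The blocks are therefore exactly the maximal sets with MMI above $\gamma$, and discarding the singletons gives (3.2).

The partitions $\mathcal P_i$ are distinct, and a partition of $V$ is determined by its non-singleton blocks. So $\mathcal C_\gamma$ changes at each $\gamma_i$ and nowhere else. ∎

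It remains to describe the step from $\mathcal P_{i-1}$ to $\mathcal P_i$, which is [1, Theorem 3.3].

**Theorem 3.2 (Critical values and optimal partitions).** *For $1\le i\le N$,*
$$
\gamma_i=\min_{\mathcal P\in\Pi(V):\,|\mathcal P|>|\mathcal P_{i-1}|}\ \frac{h[\mathcal P]-h[\mathcal P_{i-1}]}{|\mathcal P|-|\mathcal P_{i-1}|} \tag{3.3a}
$$
*and*
$$
\gamma_i=\min_{C\in\mathcal P_{i-1}:\,|C|>1}I(C). \tag{3.3b}
$$
*The set of minimizers is $\Pi_i\setminus\{\mathcal P_{i-1}\}$ in (3.3a), and $\mathcal C^*_{i-1}:=\mathcal P_{i-1}\setminus\mathcal P_i$ in (3.3b). Every $C\in\mathcal C^*_{i-1}$ has a fundamental partition, and*
$$
\mathcal P_i=(\mathcal P_{i-1}\setminus\mathcal C^*_{i-1})\cup\bigcup_{C\in\mathcal C^*_{i-1}}\mathcal P^*(C). \tag{3.4}
$$
*Moreover,*
$$
\Pi_i=\Bigl\{(\mathcal P_{i-1}\setminus\mathcal C^*_{i-1})\cup\bigcup_{C\in\mathcal C^*_{i-1}}\mathcal Q_C\ \Bigm|\ \mathcal Q_C\in\Pi^*(C)\cup\{\{C\}\}\text{ for each }C\Bigr\}. \tag{3.5}
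$$

*Proof.* See Appendix A. ∎

Equation (3.5) is the product formula of [1], with the product written out as a union of one partition from each factor.

### C. Fundamental partition

The structure from which the earlier proof starts can now be read off.

Taking $i=1$ in Theorem 3.2 gives $\gamma_1=I(V)$ and $\mathcal P_1=\mathcal P^*(V)$. By Theorem 3.1, the non-singleton blocks of $\mathcal P^*(V)$ are the maximal non-singleton sets with MMI above $I(V)$. Any set with at least two elements can serve as the ground set, so every such set has a fundamental partition with this property. This is [1, Proposition 3.1], which is quoted there from [2].

The clusters are laminar because they are blocks in a chain of partitions. By (3.4), they are all generated from $V$ by repeatedly replacing a block with its fundamental partition. This is [1, Theorem 3.2].

## IV. Conclusion

The agreement between info-clustering and the PSP comes from testing an optimal partition against one split and one merge. Used at two thresholds, these tests give both the nesting of the optimal partitions and their identification with the clusters. Submodularity enters only once, in the telescoping sum behind (3.1).

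## Appendix A: Proof of Theorem 3.2

For $|\mathcal P|>|\mathcal P_{i-1}|$, the ratio in (3.3a) equals
$$
\gamma_i+\frac{h_{\gamma_i}[\mathcal P]-h_{\gamma_i}[\mathcal P_{i-1}]}{|\mathcal P|-|\mathcal P_{i-1}|}.
$$
This is at least $\gamma_i$, with equality if and only if $\mathcal P\in\Pi_i$. By Proposition 3.1, every member of $\Pi_i\setminus\{\mathcal P_{i-1}\}$ has more blocks than $\mathcal P_{i-1}$, and $\mathcal P_i$ is such a member. This proves (3.3a) and identifies its minimizers.

Next, let $\mathcal S:=\{C\in\mathcal P_{i-1}\mid I(C)=\gamma_i\}$. By Proposition 3.1, every member of $\Pi_i$ is obtained by splitting some blocks of $\mathcal P_{i-1}$. Each split adds a term (2.4) to the cost at $\gamma_i$. These terms are non-negative, since Lemma 3.1(i) gives
$$
I_{\mathcal Q}(C)\ge I(C)\ge\gamma_i\qquad\text{for }C\in\mathcal P_{i-1},\ \mathcal Q\in\Pi'(C). \tag{A.1}
$$
The resulting partition is thus in $\Pi_i$ if and only if every split has equality throughout (A.1), that is, $C\in\mathcal S$ and $\mathcal Q\in\Pi^*(C)$. This proves (3.5) with $\mathcal S$ in place of $\mathcal C^*_{i-1}$.

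Since $\Pi_i\ne\{\mathcal P_{i-1}\}$, the set $\mathcal S$ is non-empty. Together with (A.1), this proves (3.3b), with $\mathcal S$ as the set of minimizers.

Finally, the choices $\mathcal Q_C$ are independent, and $\mathcal P_i$ refines every member of $\Pi_i$. So on each $C\in\mathcal S$, the partition $\mathcal P_i$ induces a member of $\Pi^*(C)\cup\{\{C\}\}$ that refines all the others. This member is not $\{C\}$, because $\Pi^*(C)$ is non-empty, and it is therefore $\mathcal P^*(C)$. Hence $\mathcal S=\mathcal P_{i-1}\setminus\mathcal P_i=\mathcal C^*_{i-1}$, and (3.4) holds. ∎

## Appendix B: Two Further Consequences

Neither statement below is used above.

*1) The union inequality* [2, Corollary 5.1]. If $B_1$ and $B_2$ are intersecting non-singleton sets with union $W$, then
$$
I(W)\ge\min\{I(B_1),I(B_2)\}.
$$
Suppose otherwise. On the ground set $W$, the partition $\mathcal P^*(W)$ is $I(W)$-optimal, so Lemma 3.1(ii) places each of $B_1$ and $B_2$ in one of its blocks. The two blocks intersect, so both equal $W$. This contradicts $\mathcal P^*(W)\in\Pi'(W)$.

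*2) The Dilworth truncation lattice* [3, Theorem 3.5]. If $\mathcal P$ and $\mathcal Q$ are $\gamma$-optimal, then so are their meet and their join. The argument is essentially Narayanan's.

Let $B\in\mathcal Q$ meet at least two blocks of $\mathcal P$. Since $I(B)\ge\gamma$, equality holds throughout (3.1). Splitting $B$ along $\mathcal P$ therefore leaves the cost of $\mathcal Q$ unchanged, and doing so for all such $B$ gives the meet. Likewise, merging the blocks of $\mathcal P$ that meet $B$ gives another $\gamma$-optimal partition. Repeating this with the updated partition, for each block of $\mathcal Q$ in turn, gives the join.
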